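\documentclass[10pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\cA}{\mathcal A}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\dB}{\dot B}
\newcommand{\ddj}{\dot\Delta_j}
\newcommand{\Uin}{U_{\rm in}}
\newcommand{\tU}{\widetilde U}

\title{Compressible Euler equations with critical time-dependent damping:\\ the sharp threshold for global existence with vorticity}
\author{Claude}
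\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how strong the damping $\frac{\mu}{1+t}$ must be to keep all small solutions of the compressible Euler system smooth in dimensions $d=2,3$. With relaxation parameter $\varepsilon$, the threshold is $\mu=\frac32\varepsilon^2$ for $d=2$ and $\mu=\varepsilon^2$ for $d=3$. Above it, all small data in the critical space $\dB^{d/2}_{2,1}\cap\dB^{d/2+1}_{2,1}$ give global classical solutions, with no condition on the vorticity or the support. Below it, for genuinely nonlinear pressure laws, there are irrotational data, arbitrarily small in any Sobolev norm, which blow up in finite time. For data with a fixed compact support in the plane, we prove global existence with vorticity in the optimal range $\mu>\varepsilon^2$. This answers a question of Hou and Yin in dimension two. The main ingredient is a Strichartz estimate for sound waves on a flow with vorticity. We obtain it by comparing the flow, on each time scale, with a potential flow to which the Smith--Tataru theorem applies.
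\end{abstract}

\section{Introduction}

\subsection{The model and the aims of the paper}

We consider the barotropic Euler system in $\R^d$ with critically decaying friction,
\begin{equation}\label{euler}
\left\{\begin{aligned}
&\partial_t\rho^\varepsilon+\dive(\rho^\varepsilon u^\varepsilon)=0,\\
&\varepsilon^2\partial_t(\rho^\varepsilon u^\varepsilon)+\varepsilon^2\dive(\rho^\varepsilon u^\varepsilon\otimes u^\varepsilon)+\nabla P(\rho^\varepsilon)+\frac{\mu}{1+t}\rho^\varepsilon u^\varepsilon=0,
\end{aligned}\right.
\end{equation}
near a rest state $(\bar\rho,0)$ with $\bar\rho>0$. Here $\mu,\varepsilon>0$, and $P$ is smooth with $P'>0$ on $(0,\infty)$. Among the coefficients $\mu(1+t)^{-\lambda}$, the exponent $\lambda=1$ is the one for which the size of $\mu$ decides whether small solutions stay smooth. By scaling, only the ratio $\mu/\varepsilon^2$ matters. We set
\[
m:=\frac{\mu}{\varepsilon^2},\qquad m_d:=\frac{5-d}{2}.
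\]

Crin-Barat, Pan, Shou and Zhu \cite{CPSZ} proved that small data in $\dB^{d/2}_{2,1}\cap\dB^{d/2+1}_{2,1}$ give global solutions when $m>2$, in every dimension. This condition is optimal for $d=1$. Our first aim is to find the optimal condition for $d=2,3$. Theorem \ref{thm1} gives global existence in the same space for $m>m_d$, and Theorem \ref{thm2} gives blow-up for $m<m_d$. Our second aim is to remove the irrotationality assumption from the theory of compactly supported data. In the plane, Theorem \ref{thm3} does this in the whole range where global existence can hold.

\subsection{Review of the literature}

\subsubsection{Critical damping}

The linear theory is due to Wirth \cite{Wi}. For $d=1$, Pan \cite{Pa1,Pa2} proved global existence when $m>2$ and blow-up when $m\le2$; see also Sugiyama \cite{Su}. For $d=2,3$, Hou, Witt and Yin \cite{HWY} and Hou and Yin \cite{HY} obtained global solutions when $m>3-d$, for smooth \emph{irrotational} data with a \emph{fixed compact support}. For $d=2$ and $m\le1$, blow-up is proved in \cite{HY}, and the lifespan is studied by Cai, Lai and Su \cite{CLS}. Hou and Yin asked whether the assumption $\curl u_0=0$ can be dropped \cite[Remark 1.3]{HY}.

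For flows with vorticity, the best condition we know of in the literature is the condition $m>2$ of \cite{CPSZ}. The subsequent work of Crin-Barat, Shou and Zhu \cite{CSZ} covers general partially dissipative systems, with $m$ large in the critical case.

\subsubsection{Link with rough solutions of quasilinear wave equations}

After rescaling, following a solution of \eqref{euler} from time $T$ to time $2T$ becomes a unit-time problem at regularity $s=\frac d2+\frac m2$. The condition $m>2$ thus corresponds to the classical condition $s>\frac d2+1$. For quasilinear wave equations, Bahouri and Chemin \cite{BC} and Tataru \cite{Ta} went below this exponent using Strichartz estimates with loss. Smith and Tataru \cite{ST} reached $s>\frac74$ for $d=2$ and $s>2$ for $d=3$. These exponents correspond exactly to $m>m_d$.

The Smith--Tataru theorem covers potential flows only. Its extensions to flows with vorticity, by Disconzi, Luo, Mazzone and Speck \cite{DLMS}, Wang \cite{Wa}, Andersson and Zhang \cite{AZ} and Zhang \cite{Zh}, reach the same exponents when the vorticity is in $H^2$ or better. Our data do not have this regularity. Even for smooth data, the $H^2$ norm of the rescaled vorticity is of order $T^{3-d/2-m}$, which is unbounded for $m$ near $m_d$. We use instead that the solenoidal part of the velocity is very small in a weak norm.

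\subsection{Outline}

Section \ref{sec2} contains the reformulation, a formal spectral analysis and the functional setting. The results are stated in Section \ref{sec3} and proved in Sections \ref{sec4}, \ref{sec5} and \ref{sec6}. The Appendix contains the nonlinear estimates and the statement of the Smith--Tataru theorem.

\section{Spectral analysis and functional framework}\label{sec2}

\subsection{Reformulation and spectral analysis}

Let $\bar c=\sqrt{P'(\bar\rho)}$. We take $1+t$ and $\varepsilon x/\bar c$ as new variables, still denoted by $t$ and $x$. We write $\rho=\rho^\varepsilon$ and set
\[
\sigma=\frac1{\bar c}\int_{\bar\rho}^{\rho}\frac{\sqrt{P'(s)}}{s}\,ds,\qquad u=\frac{\varepsilon u^\varepsilon}{\bar c},\qquad c(\sigma)=\frac{\sqrt{P'(\rho)}}{\bar c}.
\]
Then $c(0)=1$, and \eqref{euler} becomes, for $t\ge1$,
\begin{equation}\label{sys}
\left\{\begin{aligned}
&\partial_t\sigma+u\cdot\nabla\sigma+c(\sigma)\dive u=0,\\
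&\partial_tu+u\cdot\nabla u+c(\sigma)\nabla\sigma+\frac mtu=0.
\end{aligned}\right.
\end{equation}
With $U=(\sigma,u)$ and $\Pi U=(0,u)$, we write the Cauchy problem as
\[
\cL_UU+\frac mt\Pi U=0,\qquad U(1)=\Uin,\qquad\text{where}\quad \cL_W:=\partial_t+A^k(W)\partial_k .
\]
The matrices $A^k$ are symmetric. The system is invariant under $U\mapsto U(Tt,Tx)$.

By a \emph{smooth solution} we mean one that is continuous in time with values in $H^\infty=\bigcap_NH^N$. Data in $H^\infty$ with positive density have a unique maximal smooth solution on an interval $[1,T^*)$, and
\begin{equation}\label{cont}
T^*<\infty\quad\Longrightarrow\quad\int_1^{T^*}\|\nabla U\|_{L^\infty}\,dt=\infty;
\end{equation}
see \cite{Ma} and \cite[Chapter 4]{BCD}. Note that $\log\rho$ and $u$ stay bounded as long as this integral is finite.

Let $\QQ=\nabla\Delta^{-1}\dive$ and $\PP=\mathrm{Id}-\QQ$. The \emph{acoustic part} of a pair $Z=(\zeta,z)$ is $\cA Z=(\zeta,\QQ z)$. In the linearization of \eqref{sys}, $\PP u$ decays like $t^{-m}$ and does not disperse. The acoustic part has the eigenvalues
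\[
-\frac m{2t}\pm\sqrt{\frac{m^2}{4t^2}-|\xi|^2}.
\]
For $t|\xi|\gg1$ it therefore behaves like $t^{-m/2}$ times a free wave. A free wave of unit frequency with $L^2$ data belongs to $L^r_tL^\infty_x$ for every $r>q$, where
\[
q:=4\quad\text{if }d=2,\qquad q:=2\quad\text{if }d=3.
\]
One thus expects $\nabla U\in L^1_tL^\infty_x$ when $m>1$ and $\frac m2+\frac1q>1$. Since $m_d=2-\frac2q\ge1$, this is the condition $m>m_d$.

\subsection{Functional framework}

We write $\|\cdot\|_r$ for the norm of $L^r(\R^d)$, $L^a_JL^r$ for $L^a(J;L^r(\R^d))$, and $\partial=(\partial_t,\nabla)$. The homogeneous blocks $\ddj$, the cut-offs $\dot S_j$ and the spaces $\dB^s_{p,1}$ are those of \cite[Chapter 2]{BCD}, and $f_j=\ddj f$.

A positive sequence $w=(w_j)_{j\in\Z}$ is \emph{admissible} if $2^{1/2}\le w_{j+1}/w_j\le2^4$ for all $j$. We set
\[
\|f\|_w=\sum_jw_j\|f_j\|_2,\qquad \|f\|_{(a)}=\sum_j2^{jd/2}(1+2^j)^a\|f_j\|_2 .
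\]
Thus $\|\cdot\|_{(0)}$ is the norm of $\dB^{d/2}_{2,1}$, and $\|\cdot\|_{(1)}$ is that of $\dB^{d/2}_{2,1}\cap\dB^{d/2+1}_{2,1}$. All the weights used below are admissible.

For $\lambda\ge1$, we say that $Z\in C^1(J;L^2)$ \emph{has frequency $\lambda$} if its spatial spectrum lies in $\{\lambda/2\le|\xi|\le3\lambda\}$. We measure such functions by
\[
\cN_{W,J}(Z)=\|Z\|_{L^\infty_JL^2}+\|\cL_WZ\|_{L^1_JL^2}.
\]
We fix a radial $\varphi\in C_c^\infty(\R^d\setminus\{0\})$ equal to $1$ on $\{\frac14\le|\xi|\le4\}$, and put $P_\lambda=\varphi(D/\lambda)$. We also fix $\eta_0>0$ so small that
\begin{equation}\label{eta0}
\|P_1\|_{L^\infty\to L^\infty}\big(|u|+|c(\sigma)-1|\big)\le\tfrac12\qquad\text{for }|U|\le\eta_0 .
\end{equation}
For such states all propagation speeds are less than $2$.

Two elementary facts will be used often. If $|W|\le\eta_0$ and $\cL_WZ+\frac mt\Pi Z=H$, then
\begin{equation}\label{en}
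\frac12\frac d{dt}\|Z\|_2^2+\frac mt\|\Pi Z\|_2^2\le C\|\nabla W\|_\infty\|Z\|_2^2+\|H\|_2\|Z\|_2 .
\end{equation}
If $\theta\in C_c^\infty(\R^d)$ and $1\le r\le\infty$, then
\begin{equation}\label{com0}
\|[f,\theta(D/\lambda)]g\|_r\lesssim\lambda^{-1}\|\nabla f\|_\infty\|g\|_r .
\end{equation}

\section{Main results}\label{sec3}

We begin with global existence in the critical space.

\begin{theorem}\label{thm1}
Let $d\in\{2,3\}$, $m>m_d$ and $\frac{m_d}2<\beta<\min\{\frac m2,1\}$. There are $\delta_0,C>0$ such that, if
\[
\delta:=\|\Uin\|_{\dB^{d/2}_{2,1}\cap\dB^{d/2+1}_{2,1}}\le\delta_0,
\]
then \eqref{sys} has a unique global classical solution $U\in C([1,\infty);\dB^{d/2}_{2,1}\cap\dB^{d/2+1}_{2,1})$ with $U(1)=\Uin$. It satisfies
\begin{equation}\label{main}
\sup_{t\ge1}\Big(\|U(t)\|_{\dB^{d/2}_{2,1}}+t^\beta\|U(t)\|_{\dB^{d/2+1}_{2,1}}+t^m\|\PP u(t)\|_{W^{1,\infty}}\Big)+\int_1^\infty\|\nabla U\|_\infty\,dt\le C\delta .
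\end{equation}
\end{theorem}

\begin{remark}
For \eqref{euler}, the hypothesis on the damping is $\mu>\frac{5-d}2\varepsilon^2$. The smallness condition bears on
\[
\|(\rho^\varepsilon_0-\bar\rho,\varepsilon u_0^\varepsilon)\|_{\dB^{d/2}_{2,1}}+\frac\varepsilon\mu\|(\rho^\varepsilon_0-\bar\rho,\varepsilon u_0^\varepsilon)\|_{\dB^{d/2+1}_{2,1}},
\]
and the constants depend on $\mu$ and $\varepsilon$ only through $m$. This is the class of data of \cite{CPSZ}.
\end{remark}

The next theorem shows that $m_d$ cannot be lowered, even for very regular irrotational data. It assumes genuine nonlinearity at the rest state,
\begin{equation}\label{gn}
\bar\rho P''(\bar\rho)+2P'(\bar\rho)\ne0,
\end{equation}
which holds for all polytropic and isothermal gases.

\begin{theorem}\label{thm2}
Let $d\in\{2,3\}$, let $N\ge3$ be an integer, and assume \eqref{gn}.
\begin{itemize}
\item[\rm(i)] Let $0<m<m_d$. For every sufficiently small $\delta>0$ there is an irrotational $\Uin\in C_c^\infty$ with $\|\Uin\|_{H^N}\le\delta$ whose solution blows up at a time $T^*\le C\delta^{-2/(m_d-m)}$.
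\item[\rm(ii)] Let $m=m_d$. For every $\delta>0$ there is an irrotational $\Uin\in H^\infty$ with $\|\Uin\|_{H^N}\le\delta$ and $\int_1^{T^*}\|\nabla U\|_\infty\,dt=\infty$.
\end{itemize}
\end{theorem}

Since $H^3$ embeds in the critical space, the two theorems give an exact criterion.

\begin{cor}
Let $d\in\{2,3\}$, let $N\ge3$ be an integer, and assume \eqref{gn}. All $H^\infty$ data that are sufficiently small in $H^N$ give global solutions with $\nabla U\in L^1(1,\infty;L^\infty)$ if and only if $\mu>\frac{5-d}2\varepsilon^2$.
\end{cor}

The supports of the data in Theorem \ref{thm2}(i) grow as $\delta\to0$. When the support is fixed, the planar threshold is lower.

\begin{theorem}\label{thm3}
Let $d=2$, $m>1$ and $R>0$. There are $\delta_0,\kappa,C>0$ such that every $\Uin\in C_c^\infty(B(0,R))$ with $\delta:=\|\Uin\|_{H^7}\le\delta_0$ gives a global smooth solution. This solution is bounded in every $H^k$, and $\|U(t)\|_{W^{1,\infty}}\le C\delta t^{-1-\kappa}$.
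\end{theorem}

\begin{remark}
For $d=2$ and $m\le1$, small data with fixed support can blow up for polytropic gases \cite[Theorem 1.3]{HY}. Theorem \ref{thm3} is therefore optimal, and settles the question of Hou and Yin in the plane. For $d=3$, Theorem \ref{thm1} answers that question when $m>1$.
\end{remark}

\begin{remark}
Two points remain open. First, at $m=m_d$ we prove that \eqref{main} fails, but not that a singularity forms in finite time. Second, for $d=3$ and $m\le1$ we do not decide whether small data with fixed support and nonzero vorticity can blow up. Such data never satisfy \eqref{main}. Indeed, $t^m\curl u$ is transported as a two-form, so $\nabla u\in L^1_tL^\infty_x$ would force $\|\curl u(t)\|_\infty\gtrsim t^{-m}$, which is not integrable.
\end{remark}

\section{Global existence in the critical regularity setting}\label{sec4}

Let $d,m,\beta$ be as in Theorem \ref{thm1}. Then $m>1$ and $1-\beta<\frac1q$. We fix $\beta'\in(\beta,\frac m2)$, and we choose $\kappa>0$ and $p\in(d,\infty)$ such that
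\begin{equation}\label{param}
\Big(\frac1q-3\kappa\Big)\Big(1-\frac2p\Big)\ge1-\beta .
\end{equation}
We put $\gamma=\frac1q-\kappa$, so that $1-\beta\le\gamma<\frac1q$. The energy is measured with the weights
\[
w_j(t)=2^{jd/2}(1+2^j)^{1-\beta}(1+2^jt)^\beta .
\]

\subsection{A priori estimates}

\begin{prop}\label{apriori}
There are $\eta\in(0,\eta_0]$ and $\delta_1,C>0$ with the following property. Let $U$ be a smooth solution on $[1,t_*]$ with $\delta:=\|\Uin\|_{(1)}\le\delta_1$ and
\begin{equation}\label{H}
\sup_{[1,t_*]}\|U\|_\infty\le\eta,\qquad\int_1^{t_*}\|U\|_{\dB^{d/p+1}_{p,1}}\,dt\le1 .
\end{equation}
Then
\begin{equation}\label{ap}
\sum_j\sup_{[1,t_*]}w_j(t)\|U_j(t)\|_2+\sup_{[1,t_*]}t^m\|\PP u\|_{W^{1,\infty}}+\int_1^{t_*}\|U\|_{\dB^{d/p+1}_{p,1}}\,dt\le C\delta .
\end{equation}
\end{prop}

The proof occupies this subsection, in which $U$ always denotes such a solution. By \eqref{H}, $\int_1^{t_*}\|\nabla U\|_\infty\,dt\lesssim1$. Let $\ell\in(0,\frac12]$ be the constant of Proposition \ref{pot} below, which does not depend on $U$. For $n\ge0$ we set $T_n=(1+\ell)^n$ and $I_n=[T_n,T_{n+1}]\cap[1,t_*]$. Sums over $n$ are restricted to $T_n<t_*$.

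\subsubsection{Weighted energy estimates}

The dyadic blocks solve
\begin{equation}\label{Uj}
\cL_UU_j+\frac mt\Pi U_j=R_j:=[A^k(U),\ddj]\partial_kU .
\end{equation}
Let $e_{j,n}=w_j(T_n)\big(\|U_j\|_{L^\infty_{I_n}L^2}+\|R_j\|_{L^1_{I_n}L^2}\big)$.

\begin{lemma}\label{energy}
If $\eta$ is small enough, then
\begin{equation}\label{E}
\sum_j\sup_{[1,t_*]}w_j(t)\|U_j(t)\|_2+\sum_{j,n}\min\{1,2^jT_n\}\,e_{j,n}\lesssim\delta .
\end{equation}
\end{lemma}

\begin{proof}
Put $F_j=\|\nabla U\|_\infty\|U_j\|_2+\|R_j\|_2$. We claim that
\begin{equation}\label{duh}
(1+2^jt)^{\beta'}\|U_j(t)\|_2\lesssim(1+2^j)^{\beta'}\|U_j(1)\|_2+\int_1^t(1+2^j\tau)^{\beta'}F_j\,d\tau .
\end{equation}
Let $K$ be a large constant. While $2^jt\le K$, the claim follows from \eqref{en}. For $2^jt\ge K$ we add a hypocoercive corrector, as in \cite{CPSZ}. Let $Y_j=\langle u_j,\nabla(-\Delta)^{-1}\sigma_j\rangle$. Since $\|\cL_0U_j+\frac mt\Pi U_j\|_2\lesssim F_j+\eta2^j\|U_j\|_2$, we have
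\[
Y_j'=-\|\sigma_j\|_2^2+\|\QQ u_j\|_2^2-\frac mtY_j+O\big(2^{-j}F_j\|U_j\|_2+\eta\|U_j\|_2^2\big).
\]
The functional $E_j=\|U_j\|_2^2+\frac mtY_j$ equals $(1+O(K^{-1}))\|U_j\|_2^2$. By \eqref{en},
\[
E_j'\le-\frac{m-C(K^{-1}+\eta)}t\|U_j\|_2^2+CF_j\|U_j\|_2\le-\frac{2\beta'}tE_j+CF_j\sqrt{E_j},
\]
provided $K$ is large and $\eta$ is small. This proves \eqref{duh}.

Let $b_j(t)=w_j(1)\|U_j(1)\|_2+\int_1^tw_jF_j\,d\tau$. Since $\beta'>\beta$, \eqref{duh} gives $w_j(t)\|U_j(t)\|_2\lesssim b_j(t)$. By Lemma \ref{nl}(c),(d),
\[
\sum_jw_j(t)F_j(t)\lesssim\|\nabla U(t)\|_\infty\|U(t)\|_{w(t)} .
\]
Gronwall's lemma yields $\sum_jb_j(t_*)\lesssim\delta$, which bounds the first term of \eqref{E}. Next, summing two geometric series gives
\[
\sum_{n:\,T_{n+1}\ge\tau}\min\{1,2^jT_n\}\Big(\frac{1+2^j\tau}{1+2^jT_n}\Big)^{\beta'-\beta}\lesssim1
\]
uniformly in $j$ and $\tau\ge1$. Together with \eqref{duh}, this shows that $\sum_n\min\{1,2^jT_n\}e_{j,n}\lesssim b_j(t_*)$.
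\end{proof}

\subsubsection{The solenoidal part}

We now show that $\PP u$ decays at the full rate $t^{-m}$ in two norms that are weaker than the energy norm.

\begin{lemma}\label{vort}
For $1\le T\le t_*$,
\begin{align}
\|\PP u(T)\|_{\dB^{d/p}_{p,1}\cap\dB^{d/p+1}_{p,1}}&\lesssim\delta T^{-m},\label{V1}\\
\sum_j2^{jd/2}(1+2^jT)^{\beta-1}\|\PP u_j(T)\|_2&\lesssim\delta T^{-m}.\label{V2}
\end{align}
\end{lemma}

\begin{proof}
We use a damped version of Weber's formula. Let $\alpha$ solve
\[
\partial_t\alpha^i+u\cdot\nabla\alpha^i+\alpha^k\partial_iu^k=0,\qquad\alpha(1)=u(1).
\]
The matrices $\partial_i\alpha^k-\partial_k\alpha^i$ and $t^m(\partial_iu^k-\partial_ku^i)$ agree at $t=1$, and both solve
\[
\partial_t\Omega_{ik}+u\cdot\nabla\Omega_{ik}+\Omega_{lk}\partial_iu^l+\Omega_{il}\partial_ku^l=0 .
\]
Hence they are equal, and $\PP u=t^{-m}\PP\alpha$.

Since $0<d/p<1$, the space $\dB^{d/p}_{p,1}$ is an algebra on which bi-Lipschitz changes of variables act boundedly. Integrating along the flow of $u$ and using \eqref{H}, we obtain $\|(\alpha,\Omega)(t)\|_{\dB^{d/p}_{p,1}}\lesssim\delta$. This gives \eqref{V1}, and also $\|\alpha\|_\infty\lesssim\delta$.

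Now fix $T$ and let $\nu_j=2^{jd/2}(1+2^jT)^{\beta-1}$. The $L^2$ estimate for $\ddj\alpha$ and Lemma \ref{nl}(a),(d) give, for $t\le T$,
\[
\|\alpha(t)\|_\nu\le\delta+C\int_1^t\big(\|\nabla u\|_\infty\|\alpha\|_\nu+\|\alpha\|_\infty\|\nabla u\|_\nu\big)\,d\tau .
\]
As $\beta<1$, we have $(1+2^jT)^{\beta-1}\le(1+2^jT_n)^{\beta-1}$ whenever $T_n\le T$. Therefore, by \eqref{E},
\[
\int_1^T\|\nabla u\|_\nu\,d\tau\lesssim\sum_{j,n}\frac{2^jT_n}{1+2^jT_n}\,e_{j,n}\lesssim\delta .
\]
Gronwall's lemma gives $\|\alpha(T)\|_\nu\lesssim\delta$, and \eqref{V2} follows.
\end{proof}

\subsubsection{Sound waves on a potential flow}

The next proposition does not involve $U$. It is the only place where the Smith--Tataru theorem is used.

\begin{prop}\label{pot}
There are $\ell\in(0,\frac12]$ and $\delta_2>0$ with the following property. Let $V_{\rm in}\in H^\infty$ satisfy $\cA V_{\rm in}=V_{\rm in}$ and $\|V_{\rm in}\|_{(\beta)}\le\delta_2$. Then the smooth solution $V$ of \eqref{sys} with $V(1)=V_{\rm in}$ exists on $J_0=[1,1+\ell]$, satisfies $\cA V=V$ and $|V|\le\eta_0$, and
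\begin{equation}\label{P1}
\sup_{J_0}\|V\|_{(\beta)}+\|\nabla V\|_{L^1_{J_0}L^\infty}\lesssim\|V_{\rm in}\|_{(\beta)} .
\end{equation}
Moreover, for every interval $J\subset J_0$ and every $Z$ of frequency $\lambda\ge1$,
\begin{equation}\label{P2}
\|\cA Z\|_{L^q_JL^\infty}\lesssim\lambda^{d/2-\gamma}\cN_{V,J}(Z).
\end{equation}
\end{prop}

\begin{proof}
For a solution $V=(\sigma,v)$, write $D_t=\partial_t+v\cdot\nabla$, $c=c(\sigma)$ and
\[
\Box_V=-\partial_t^2-2v^i\partial_i\partial_t+(c^2\delta^{ik}-v^iv^k)\partial_i\partial_k .
\]
Irrotationality is preserved in time, so $\nabla\dive v=\Delta v$. Applying $D_t$ to \eqref{sys} gives
\begin{equation}\label{wave}
\Box_VV=Q(V)(\partial V,\partial V)+\frac mtD_tV-\frac m{t^2}\Pi V,
\end{equation}
where $Q(V)$ is bilinear and depends smoothly on $V$.

\medskip\noindent\emph{Step 1: Localized flows.}
Let $s=\frac d2+\beta$, so that $s>\frac d2+1-\frac1q$. For $n\in\Z^d$, write $v_{\rm in}=\nabla\phi_n$ with $\phi_n(n)=0$. Let $\chi_n$ be translates of a fixed cut-off, equal to $1$ on $B(n,5)$ and supported in $B(n,6)$. Let $V^n$ be the smooth solution with the irrotational data $(\chi_n\sigma_{\rm in},\nabla(\chi_n\phi_n))$. The norm $\|V_{\rm in}\|_{(\beta)}$ controls the low frequencies of $V_{\rm in}$ in every $W^{k,\infty}$ and its high frequencies in $H^s$. Hence $(V^n,\partial_tV^n)(1)$ is $O(\delta_2)$ in $H^s\times H^{s-1}$, uniformly in $n$.

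Consider times $t\le\frac32$ up to which $V^n$ exists and $|V^n|\le\eta_0$. Then $V^n$ is supported in $B(n,7)$. To make \eqref{wave} autonomous, we add an unknown $\tau$ defined by
\[
\Box_{V^n}\tau=0,\qquad\tau(1)=0,\qquad\partial_t\tau(1)=\widetilde\chi(\cdot-n),
\]
where $\widetilde\chi\in C_c^\infty$ equals $1$ on $B(0,9)$. By finite speed of propagation, $\tau=t-1$ on $B(n,8)$. We may therefore replace $\frac1t$ by $\frac{\partial_t\tau}{1+\tau}$ in \eqref{wave}. After the coefficients are modified outside $\{|V|\le\eta_0,\ 0\le\tau\le1\}$, the pair $(V^n,\tau)$ solves a fixed system of the form \eqref{qlw}, with data in a fixed ball of $H^s\times H^{s-1}$.

Let $T_0$ and $M$ be given by Theorem \ref{ST}, and let $\ell\le T_0$. By uniqueness, $(V^n,\tau)$ coincides with the Smith--Tataru solution. Hence $\|\partial V^n\|_{L^2L^\infty}\le M$ and $\|V^n(t)\|_\infty\le C\delta_2+M\sqrt\ell$ for $t\le1+\ell$. We choose $\ell$ and $\delta_2$ so that the last bound is at most $\eta_0/2$. By continuity and \eqref{cont}, $V^n$ exists on $J_0$, and \eqref{STlin} holds for $\Box_{V^n}$ on $J_0$, uniformly in $n$.

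\medskip\noindent\emph{Step 2: The wave equation on the background $V$.}
Let $J_1=[1,t_1]\subset J_0$ be an interval on which $V$ exists. By finite speed of propagation, $V=V^n$ on $J_1\times B(n,4)$. In particular $|V|\le\eta_0$. We claim that solutions of $\Box_Vf=0$ satisfy, for each $t_0\in J_1$,
\begin{equation}\label{lin}
\|P_\lambda\partial f\|_{L^q_{J_1}L^\infty}\lesssim\lambda^{d/2-\gamma}\|(f,\partial_tf)(t_0)\|_{H^1\times L^2}.
\end{equation}
Split the data with a translation-invariant partition of unity subordinate to the balls $B(n,2)$. Let $a_n$ be the $H^1\times L^2$ norm of the $n$-th piece, and let $f^n$ solve $\Box_{V^n}f^n=0$ with this piece as data. Since $f^n$ is supported in $B(n,3)$, it also solves $\Box_Vf^n=0$. Thus $f=\sum_nf^n$. The kernel of $P_\lambda$ decays rapidly, so
\[
\|P_\lambda\partial f(t)\|_\infty\lesssim\sup_n\|P_\lambda\partial f^n(t)\|_\infty+\sup_n\|\partial f^n(t)\|_2 .
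\]
By \eqref{STlin}, the left side of \eqref{lin} is $\lesssim\lambda^{d/2-\gamma}\|(a_n)\|_{\ell^q}$. Since $q\ge2$, the claim follows.

\medskip\noindent\emph{Step 3: The first-order system.}
Assume in addition that $\|\nabla V\|_{L^1_{J_1}L^\infty}\le1$. Then $\|\partial V\|_{L^1_{J_1}L^\infty}\lesssim1$ by \eqref{sys}. We prove \eqref{P2} for $J\subset J_1$. Write $Z=(\zeta,z)$ and $\cL_VZ=(F_0,F)$, and set
\[
\mathcal M=P_\lambda\Delta^{-1}\dive,\qquad\phi=\mathcal Mz,\qquad\psi=-c\zeta-v\cdot\nabla\phi .
\]
Then $\nabla\phi=\QQ z$, $\Delta\phi=\dive z$ and $\mathcal M\nabla\zeta=\zeta$. We apply $\mathcal M$ to $D_tz+c\nabla\zeta=F$, and then compute $D_t\psi$ using $D_t\zeta+c\Delta\phi=F_0$. This gives
\[
\partial_t\phi=\psi+G_1,\qquad\partial_t\psi=-2v\cdot\nabla\psi+(c^2\delta^{ik}-v^iv^k)\partial_i\partial_k\phi+G_2,
\]
with
\begin{align*}
G_1&=\mathcal MF+[v^k,\mathcal M]\partial_kz+[c,\mathcal M]\nabla\zeta,\\
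G_2&=-cF_0-(D_tc)\zeta-(D_tv)\cdot\nabla\phi-v\cdot\nabla G_1 .
\end{align*}
By \eqref{com0} and the identity $\nabla[f,\mathcal M]g=(\nabla f)\mathcal Mg+[f,\nabla\mathcal M]g$,
\[
\|G_1\|_{H^1}+\|G_2\|_2\lesssim\|\cL_VZ\|_2+\|\partial V\|_\infty\|Z\|_2 .
\]
Also $\|(\phi,\psi)\|_{H^1\times L^2}\lesssim\|Z\|_2$. Without its source terms, the system for $(\phi,\psi)$ is the equation $\Box_Vf=0$ written for $(f,\partial_tf)$. Duhamel's formula and \eqref{lin} therefore give
\[
\|\QQ z\|_{L^q_JL^\infty}+\|P_\lambda\psi\|_{L^q_JL^\infty}\lesssim\lambda^{d/2-\gamma}\cN_{V,J}(Z).
\]
Finally, $\zeta=-P_\lambda\psi-P_\lambda(v\cdot\QQ z)-P_\lambda((c-1)\zeta)$. The last term is absorbed by \eqref{eta0}, and \eqref{P2} follows.

\medskip\noindent\emph{Step 4: Continuation.}
The blocks $V_j$ satisfy \eqref{Uj} with $U$ replaced by $V$. Under the assumption of Step 3, \eqref{en}, Lemma \ref{nl} and Gronwall's lemma give
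\[
\sum_j2^{jd/2}(1+2^j)^\beta\cN_{V,J_1}(V_j)\lesssim\|V_{\rm in}\|_{(\beta)} .
\]
We apply Bernstein's inequality for $j<0$, and \eqref{P2} to $V_j=\cA V_j$ for $j\ge0$. Since $1-\gamma\le\beta$, we get $\|\nabla V\|_{L^1_{J_1}L^\infty}\le C\|V_{\rm in}\|_{(\beta)}$. This is at most $\frac12$ if $\delta_2$ is small. By continuity and \eqref{cont}, we may take $J_1=J_0$.
\end{proof}

\subsubsection{Sound waves on a Lipschitz flow}

At very high frequencies an estimate with loss will suffice. The next lemma is a weak form of the estimates in \cite{BC,Ta}. We include a short proof.

\begin{lemma}\label{lip}
Let $|J|\le1$, $|W|\le\eta_0$ and $\|\partial W\|_{L^1_JL^\infty}\lesssim1$. Every $Z$ of frequency $\lambda\ge1$ satisfies
\[
\|\cA Z\|_{L^q_JL^\infty}\lesssim\lambda^{\frac d2-\frac1{3q}}\cN_{W,J}(Z).
\]
\end{lemma}

\begin{proof}
Split $J$ into $O(\lambda^{1/2})$ intervals $J'$ with $|J'|+\|\partial W\|_{L^1_{J'}L^\infty}\le\lambda^{-1/2}$. Fix one of them, with left endpoint $t_0$. Choose a Schwartz function $\chi$ with $|\chi|\ge1$ on $[0,1]^d$ and with spectrum in $B(0,\frac14)$. For $n\in\Z^d$, set $\chi_n(x)=\chi(\lambda^{1/2}x-n)$ and $W_n=W(t_0,\lambda^{-1/2}n)$. On $J'$,
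\[
|W(t,x)-W_n|\le\lambda^{-1/2}\big(1+|\lambda^{1/2}x-n|\,\|\nabla W(t)\|_\infty\big).
\]
It follows that
\[
\Big(\sum_n\|\cL_{W_n}(\chi_nZ)\|_2^2\Big)^{1/2}\lesssim\|\cL_WZ\|_2+\lambda^{1/2}(1+\|\nabla W\|_\infty)\|Z\|_2 .
\]
The integral of the right side over $J'$ is $\lesssim\cN_{W,J}(Z)$.

The operator $\cL_{W_n}$ has constant coefficients and commutes with $\cA$. On the range of $\cA$ it is the free acoustic system in a moving frame. The classical Strichartz estimate \cite[Chapter 8]{BCD} with time exponent $\frac{6q}5$, followed by the H\"older and Minkowski inequalities, gives
\[
\Big(\sum_n\|\cA(\chi_nZ)\|^2_{L^q_{J'}L^\infty}\Big)^{1/2}\lesssim\lambda^{\frac d2-\frac5{6q}}\cN_{W,J}(Z).
\]
By \eqref{com0} applied to $\cA P_\lambda$,
\[
\|\cA Z\|_\infty\le\sup_n\|\chi_n\cA Z\|_\infty\le\sup_n\|\cA(\chi_nZ)\|_\infty+C\lambda^{\frac d2-\frac12}\|Z\|_2 .
\]
Hence $\|\cA Z\|_{L^q_{J'}L^\infty}\lesssim\lambda^{\frac d2-\frac5{6q}}\cN_{W,J}(Z)$. Summing over the intervals costs a factor $\lambda^{\frac1{2q}}$.
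\end{proof}

\subsubsection{Comparison with a potential flow}

We return to $U$. Fix $T\in[1,t_*)$ and set
\[
\tU(t,x)=U(Tt,Tx),\qquad J=[1,1+\ell]\cap[1,t_*/T].
\]
This is again a solution of \eqref{sys}. Rescaling \eqref{H}, \eqref{E}, \eqref{V1} and \eqref{V2}, we obtain
\begin{gather}
\sup_J\|\tU\|_{(\beta)}\lesssim\delta,\qquad\|\partial\tU\|_{L^1_JL^\infty}\lesssim1,\label{resc1}\\
\|\PP\widetilde u(1)\|_{(\beta-1)}+\|\PP\widetilde u\|_{L^\infty_JL^\infty}\lesssim\delta T^{-m}.\label{resc2}
\end{gather}
For $\delta_1$ small, Proposition \ref{pot} provides a potential flow $V$ on $J$ with $V(1)=\cA\tU(1)$. The following lemma is the central step of the proof.

\begin{lemma}\label{compare}
If $\delta_1$ is small enough, then $\|\tU-V\|_{L^1_JL^\infty}\le C\delta T^{-m}\le T^{-1}$.
\end{lemma}

\begin{proof}
The difference $D=\tU-V$ satisfies $D(1)=(0,\PP\widetilde u(1))$, and
\[
\cL_VD_j+\frac mt\Pi D_j=H_j:=[A^k(V),\ddj]\partial_kD-\ddj\big((A^k(\tU)-A^k(V))\partial_k\tU\big).
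\]
The expression inside $\ddj$ is a sum of products of a component of $D$ with a component of $\Phi(\tU,V)\nabla\tU$, for smooth functions $\Phi$. By Lemma \ref{nl}(b),(c), \eqref{P1} and \eqref{resc1},
\[
\|\Phi(\tU,V)\nabla\tU\|_{(\beta-1)}+\|\nabla A^k(V)\|_{(\beta-1)}\lesssim\|(\tU,V)\|_{(\beta)}\lesssim\delta .
\]
Put $\nu_j=2^{jd/2}(1+2^j)^{\beta-1}$. Lemma \ref{nl}(a),(d) then gives
\[
\sum_j\nu_j\|H_j\|_2\lesssim\|\nabla(\tU,V)\|_\infty\|D\|_{(\beta-1)}+\delta\|D\|_\infty .
\]
By \eqref{en} and Gronwall's lemma,
\[
\sum_j\nu_j\,\cN_{V,J}(D_j)\lesssim\|D(1)\|_{(\beta-1)}+\delta\|D\|_{L^1_JL^\infty}.
\]
The left side controls $\|\cA D\|_{L^1_JL^\infty}$. This follows from Bernstein's inequality for $j<0$, and from \eqref{P2} with $\gamma\ge1-\beta$ for $j\ge0$. Since $V$ is a potential flow, $D-\cA D=(0,\PP\widetilde u)$ at all times. By \eqref{resc2},
\[
\|D\|_{L^1_JL^\infty}\lesssim\delta T^{-m}+\delta\|D\|_{L^1_JL^\infty}.
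\]
We absorb the last term and recall that $m>1$.
\end{proof}

We can now transfer the Strichartz estimate from $V$ to the flow with vorticity.

\begin{lemma}\label{str}
Every $Z$ of frequency $\lambda\ge1$ satisfies
\[
\lambda^{d/p}\|\cA Z\|_{L^1_JL^p}\lesssim\lambda^{d/2}\min\{\lambda,T\}^{\beta-1}\cN_{\tU,J}(Z).
\]
\end{lemma}

\begin{proof}
We first show that
\begin{equation}\label{Sinf}
\|\cA Z\|_{L^q_JL^\infty}\lesssim\lambda^{d/2}\min\{\lambda,T\}^{3\kappa-1/q}\cN_{\tU,J}(Z).
\end{equation}
If $\lambda>T^3$, this follows from Lemma \ref{lip}. Let $\lambda\le T^3$. By Lemma \ref{compare}, we can split $J$ into at most $1+\lambda/T$ intervals $J'$ with $\|\tU-V\|_{L^1_{J'}L^\infty}\le\lambda^{-1}$. On each of them,
\[
\|(\cL_V-\cL_{\tU})Z\|_{L^1_{J'}L^2}\lesssim\|Z\|_{L^\infty_JL^2},
\]
so $\cN_{V,J'}(Z)\lesssim\cN_{\tU,J}(Z)$. We apply \eqref{P2} on each $J'$ and sum the $q$-th powers. The resulting factor is
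\[
\lambda^{d/2+\kappa-1/q}(1+\lambda/T)^{1/q}\lesssim\lambda^{d/2}\lambda^\kappa\min\{\lambda,T\}^{-1/q}.
\]
Since $\lambda\le\min\{\lambda,T\}^3$, this proves \eqref{Sinf}. The lemma follows from $\|f\|_p\le\|f\|_2^{2/p}\|f\|_\infty^{1-2/p}$ and \eqref{param}.
\end{proof}

\subsubsection{The final estimate}

Fix $j$ and $n$, and put $T=T_n$ and $\lambda=2^jT$. We claim that
\begin{equation}\label{last}
\int_{I_n}2^{j(d/p+1)}\|\cA U_j\|_p\,dt\lesssim\min\{1,\lambda\}\,e_{j,n}.
\end{equation}
If $\lambda<1$, this is Bernstein's inequality. If $\lambda\ge1$, the function $Z(t,x)=U_j(Tt,Tx)$ has frequency $\lambda$, and the left side of \eqref{last} equals $\lambda^{d/p+1}\|\cA Z\|_{L^1_JL^p}$. By \eqref{Uj},
\[
\lambda^{d/2}\cN_{\tU,J}(Z)\lesssim2^{jd/2}\big(\|U_j\|_{L^\infty_{I_n}L^2}+\|R_j\|_{L^1_{I_n}L^2}\big).
\]
Moreover,
\[
2^{jd/2}\lambda\min\{\lambda,T\}^{\beta-1}=2^{jd/2}\lambda^\beta\max\{1,2^j\}^{1-\beta}\le w_j(T).
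\]
So \eqref{last} follows from Lemma \ref{str}.

Summing \eqref{last} and using \eqref{E}, we get $\int_1^{t_*}\|\cA U\|_{\dB^{d/p+1}_{p,1}}dt\lesssim\delta$. The same bound holds for $\PP u$ by \eqref{V1}, because $m>1$. The other terms of \eqref{ap} are bounded in \eqref{E} and \eqref{V1}. This proves Proposition \ref{apriori}. \qed

\subsection{Proof of global existence and uniqueness}

\noindent\emph{Step 1: Smooth data.}
Let $\Uin\in H^\infty$ with $\delta$ small. Then \eqref{ap} strictly improves both bounds in \eqref{H}. By continuity, \eqref{H} and \eqref{ap} hold for all $t_*<T^*$, and \eqref{cont} gives $T^*=\infty$. Since $w_j(t)\gtrsim2^{jd/2}(1+2^jt^\beta)$, we obtain \eqref{main}.

\medskip\noindent\emph{Step 2: General data.}
Apply Step 1 to the data $\sum_{|j|\le n}\ddj\Uin$, whose norms are $O(\delta)$. For two solutions $U,U'$ that are small in $\dB^{d/2}_{2,1}$, we have the standard stability estimate
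\begin{equation}\label{stab}
\|(U-U')(t)\|_{(0)}\lesssim\|(U-U')(1)\|_{(0)}+\int_1^t\|(U,U')\|_{(1)}\|U-U'\|_{(0)}\,d\tau .
\end{equation}
It follows from \eqref{en} and Lemma \ref{nl}; see also \cite[Section 4.2]{CPSZ}. The approximate solutions thus converge in $C([1,T];\dB^{d/2}_{2,1})$ for every $T$. The limit solves \eqref{sys}, and satisfies \eqref{ap} and \eqref{main} by Fatou's lemma. Each block $U_j$ is continuous in $L^2$, so the first term of \eqref{ap} gives continuity in $\dB^{d/2+1}_{2,1}$. In particular $U$ is of class $C^1$.

\medskip\noindent\emph{Step 3: Uniqueness.}
Another solution in the same class stays small in $\dB^{d/2}_{2,1}$ for a short time after any time at which it equals $U$. Then \eqref{stab}, Gronwall's lemma and a continuity argument show that it equals $U$ for all times. This completes the proof of Theorem \ref{thm1}. \qed

\section{Blow-up below the threshold}\label{sec5}

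We use a plane wave of thickness $O(1)$, cut off at distance $\sqrt T$ in the transverse directions. Near its front, the cut-off is not felt before time $T$. This use of the domain of dependence goes back to Lindblad's counterexamples to local existence \cite{Li}.

Let $0<m<2$ and $g=\frac12(1+c'(0))$. Condition \eqref{gn} says that $g\ne0$. Let $C_0=2+2\sup_{|\sigma|\le\eta_0}|c'(\sigma)|$, so that $|u|+|c-1|\le\frac12C_0|U|$ for $|U|\le\eta_0$, and $|g|\le C_0/4$. For a constant $b\in(0,\frac18]$ to be chosen, put $h=|g|b/(4C_0)$.

Write $x=(x_1,x')$ and $u=(u^1,u')$. Fix $\Phi\in C_c^\infty((-3,0))$ with $|\Phi'|\le1=\Phi'(-1)$. Fix a smooth function $\chi(x')$ equal to $1$ for $|x'|\le1$ and to $0$ for $|x'|\ge2$. For $a>0$ and $T\ge2$, define
\[
\Xi_{a,T}=(\partial_1\psi,\nabla\psi),\qquad\psi(x)=\frac{ah}2\,\sgn(g)\,\Phi\Big(\frac{x_1}h\Big)\chi\Big(\frac{x'}{\sqrt T}\Big).
\]
These data are irrotational and supported in $B(0,3T+3)$, and
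\begin{equation}\label{size}
\|\Xi_{a,T}\|_{H^N}\le C_{N,b}\,a\,T^{(d-1)/4}.
\end{equation}

\begin{lemma}\label{front}
There are $b,a_0>0$ with the following property. Let $T\ge2$ and $0<a\le a_0$, and assume that
\begin{equation}\label{Lam}
a\int_1^Tt^{-m/2}\,dt\le\frac b{2C_0}.
\end{equation}
Suppose that $U$ is a smooth solution on $[1,T]$ with $U(1)=\Xi_{a,T}$ on $B(0,3T+3)$. Then the inequality \eqref{Lam} is strict, and $\|\nabla U(t)\|_\infty\gtrsim at^{-m/2}$ on $[1,T]$.
\end{lemma}

\begin{proof}
\emph{Step 1: The domain.}
Let $Y(t)=t-1-b+C_0a\int_1^t\tau^{-m/2}d\tau$. By \eqref{Lam}, $t-1-b\le Y(t)\le t-1-\frac b2$. Consider
\[
\mathcal R=\{(t,x):1\le t\le T,\ |x-(T+1)e_1|\le T+1-Y(t)\}.
\]
Its base lies in $B(0,3T+3)$. At points of the base with $x_1\le0$, we have $|x'|^2\le b(2T+2+b)<T$. On the base, the data therefore depend only on $x_1$, satisfy $u'=0$, and vanish for $x_1\ge0$. Since $Y'\ge1$, local uniqueness near the rest state shows that $U=0$ in $\mathcal R\cap\{x_1\ge t-1\}$.

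\medskip\noindent\emph{Step 2: The solution is a plane wave in $\mathcal R$.}
Assume that $|U|\le2at^{-m/2}$ in $\mathcal R$ up to some time; this holds strictly at $t=1$. Then $|u|+c\le Y'$, so no characteristic enters $\mathcal R$ through its lateral boundary. The derivatives $\partial_iU$, $i\ge2$, solve a homogeneous linear symmetric system and vanish on the base. By the energy inequality they vanish in $\mathcal R$. Then $\partial_tu'+u\cdot\nabla u'+\frac mtu'=0$, and so $u'=0$ in $\mathcal R$.

It now suffices to study $U$ on the axis $x'=0$, in the strip $\Sigma=\{Y(t)\le x_1\le t-1\}$. There the Riemann invariants $r_\pm=u^1\pm\sigma$ satisfy
\[
\big(\partial_t+(u^1\pm c)\partial_1\big)(t^{m/2}r_\pm)=-\frac m2t^{m/2-1}r_\mp .
\]
At $t=1$ we have $r_-=0$ and $r_+=a\sgn(g)\Phi'(x_1/h)$. Let $A=\sup_\Sigma t^{m/2}|r_+|$. Traced backward from a point of $\Sigma$, a characteristic of the minus family reaches either $\{t=1\}$ or the front $\{x_1=t-1\}$ within time $b$. There $r_-=0$. Hence
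\begin{equation}\label{rm}
t^{m/2}|r_-|\le2bA/t\quad\text{in }\Sigma .
\end{equation}
The front is a characteristic of the plus family, so backward characteristics of that family stay in $\Sigma$. By \eqref{rm}, $t^{m/2}r_+$ varies along them by at most $2bA$. Thus $A\le a+2bA$, and $A\le\frac43a$. We obtain $|U|\le\max|r_\pm|\le\frac43at^{-m/2}$. By continuity, all these bounds hold up to time $T$.

\medskip\noindent\emph{Step 3: Compression.}
Let $X(t)$ be the characteristic of the plus family with $X(1)=-h$. As long as it stays in $\Sigma$, we have along it
\[
|t^{m/2}r_+-a\sgn(g)|\le3ba,\qquad t^{m/2}|r_-|\le3ba .
\]
If $b$ and $a_0$ are small in terms of the function $c$, it follows that
\[
X'=u^1+c=1+gr_++O(|r_-|+|U|^2)\ge1+\tfrac12|g|at^{-m/2}.
\]
In particular $X(t)\ge t-1-h>Y(t)$. By uniqueness for ordinary differential equations, $X$ cannot meet the front. So $X$ stays in $\Sigma$, and
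\[
0<t-1-X(t)\le h-\tfrac12|g|a\int_1^t\tau^{-m/2}\,d\tau\qquad(1\le t\le T).
\]
Since $2h/|g|=b/(2C_0)$, taking $t=T$ shows that \eqref{Lam} is strict. Finally, $|r_+|\ge\frac12at^{-m/2}$ at $X(t)$, while $r_+=0$ on the front, at distance at most $h\le1$. This gives the lower bound for $\nabla U$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
(i) For large $T$, choose $a$ so that equality holds in \eqref{Lam}. Then $a\sim T^{m/2-1}$, and so $a\le a_0$. By Lemma \ref{front}, the solution with data $\Xi_{a,T}$ has $T^*\le T$. By \eqref{size},
\[
\|\Xi_{a,T}\|_{H^N}\le CT^{\frac m2-1+\frac{d-1}4}=CT^{-\frac{m_d-m}2}.
\]
It remains to choose $T$ so that the right side equals $\delta$.

(ii) Let $T^{(k)}=2^k$ and $a_k=k^{-1}2^{k(m/2-1)}$. Choose points $y_k$ such that the balls $B(y_k,3T^{(k)}+3)$ are disjoint, and put
\[
\Uin=\sum_{k\ge k_0}\Xi_{a_k,T^{(k)}}(\cdot-y_k).
\]
Since $m=m_d$, \eqref{size} gives $\|\Uin\|_{H^n}^2\le C_n\sum_{k\ge k_0}k^{-2}$ for every $n$. For $k_0$ large, $\|\Uin\|_{H^N}\le\delta$, and every pair $(a_k,T^{(k)})$ satisfies the hypotheses of Lemma \ref{front}. If $T^*<\infty$, we conclude by \eqref{cont}. Otherwise the lemma gives $\int_{2^{k-1}}^{2^k}\|\nabla U\|_\infty\,dt\gtrsim k^{-1}$ for all $k\ge k_0$, and the sum over $k$ diverges.
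\end{proof}

\section{Compactly supported data in the plane}\label{sec6}

We now prove Theorem \ref{thm3}. We combine the vector field method of Klainerman and Sideris \cite{KS,Si} with a corrector cut off at frequency $1/t$, in the spirit of Schonbek's Fourier splitting \cite{Sc}. The parameters of this section are independent of those of Section \ref{sec4}.

Fix $\frac12<\beta<\min\{\frac m2,1\}$ and $p\in(2,\infty)$ with $\frac1p<\beta-\frac12$. Then
\[
\kappa:=\min\Big\{\beta-\frac12-\frac1p,\ 2\beta\Big(1-\frac1p\Big)-1\Big\}>0 .
\]
We use the fields $\partial_1$, $\partial_2$, $S=t\partial_t+x\cdot\nabla$ and the rotation $\Theta$. The latter acts as $x^\perp\cdot\nabla$ on scalars, and as $x^\perp\cdot\nabla u-u^\perp$ on vectors. For a word $a$ of length $|a|$ in these fields, $f^a$ denotes the result of applying it to $f$. Set
\[
E(t)=\sum_{|a|\le7}\|U^a(t)\|_2,\qquad G(t)=\sum_{|a|\le5}\|U^a(t)\|_p .
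\]
By the support assumption and the equation, $\|U^a(1)\|_{L^1\cap L^2}\lesssim\delta$ for $|a|\le7$. We assume that
\begin{equation}\label{B}
t^\beta E+tG\le\eta\quad\text{on }[1,t_*],
\end{equation}
with $\eta$ small. We shall prove, with $C_1$ independent of $\eta$, $\delta$ and $t_*$, that
\begin{equation}\label{B2}
t^\beta E+t^{1+\kappa}G\le C_1(\delta+\eta^2).
\end{equation}
Taking $\eta=4C_1\delta$ with $\delta$ small then closes the bootstrap. Sobolev's inequality gives $\|U\|_{W^{1,\infty}}\lesssim\delta t^{-1-\kappa}$. The theorem follows from \eqref{cont} and the usual $H^k$ energy estimates.

\subsection{Decay of the energy}

The four fields generate symmetries of \eqref{sys}. Hence, for $|a|\le7$,
\[
\cL_UU^a+\frac mt\Pi U^a=R^a,
\]
where $R^a$ is a sum of products of a smooth function of $U$ with at least two factors $U^b$. Each factor has $|b|\le7$, and the lengths add up to at most $8$. So at most one factor has $|b|>4$. By \eqref{B} and Sobolev's inequality, $\|U^b\|_\infty\lesssim\eta/t$ for $|b|\le4$. Thus $\|R^a\|_2\lesssim\eta E/t$ and $\|R^a\|_1\lesssim E^2$.

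With $B^k=A^k(U)-A^k(0)$, we can also write
\begin{equation}\label{Na}
\cL_0U^a+\frac mt\Pi U^a=N^a:=R^a+(\partial_kB^k)U^a-\partial_k(B^kU^a).
\end{equation}
Then $|\widehat{N^a}|\lesssim(1+|\xi|)E^2$. Since $2\beta>1$, integration in time gives
\begin{equation}\label{hat}
|\widehat{U^a}(t,\xi)|\lesssim\delta+(1+|\xi|)\eta^2 .
\end{equation}

For a large constant $K$, let $H=\nabla(K^2t^{-2}-\Delta)^{-1}$. The operator norms on $L^2$ of $H$, $\nabla H$ and $\partial_tH$ are at most $t/K$, $1$ and $1/K$, respectively. Put $Y^a=\langle u^a,H\sigma^a\rangle$. By \eqref{en} and \eqref{Na},
\begin{align*}
\frac d{dt}\|U^a\|_2^2&\le-\frac{2m}t\|u^a\|_2^2+\frac{C\eta}tE^2,\\
\frac d{dt}Y^a&\le-\langle\nabla\sigma^a,H\sigma^a\rangle+\|u^a\|_2^2+C(K^{-1}+\eta)E^2 .
\end{align*}
Splitting the frequencies at $|\xi|=K^2/t$ and using \eqref{hat}, we find
\[
\langle\nabla\sigma^a,H\sigma^a\rangle\ge(1-K^{-2})\|\sigma^a\|_2^2-C_Kt^{-2}(\delta+\eta^2)^2 .
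\]
The functional $\mathcal E=\sum_{|a|\le7}(\|U^a\|_2^2+\frac mtY^a)$ equals $(1+O(K^{-1}))\sum_{|a|\le7}\|U^a\|_2^2$. Therefore
\[
\mathcal E'+\frac{m-C(K^{-1}+\eta)}t\,\mathcal E\le C_Kt^{-3}(\delta+\eta^2)^2 .
\]
We fix $K$ so that the coefficient on the left is at least $2\beta/t$ for all small $\eta$. Since $2\beta<2$, we obtain
\begin{equation}\label{Edec}
E(t)\lesssim(\delta+\eta^2)t^{-\beta}.
\end{equation}

\subsection{Decay of the vorticity}

The function $\varpi=t^m\rho^{-1}\curl u$ satisfies $(\partial_t+u\cdot\nabla)\varpi=0$. For $|a|\le5$, $(\partial_t+u\cdot\nabla)\varpi^a$ is thus a linear combination of terms $u^b\cdot\nabla\varpi^{b'}$ with $|b|\ge1$ and $|b|+|b'|\le5$. If $|b|\le4$, we use $\|u^b\|_\infty\lesssim\eta/t$. If $|b|=5$, we use
\[
\|u^b\cdot\nabla\varpi\|_2\le\|u^b\|_p\|\nabla\varpi\|_{2p/(p-2)}\lesssim\frac\eta t\|\varpi\|_{H^2}.
\]
Gronwall's lemma gives $\sum_{|a|\le5}\|\varpi^a\|_2\lesssim\delta t^{C\eta}$. For $|a|\le5$, the functions $\rho^a$ are bounded, and $\curl u^a$ is a linear combination of the $(\curl u)^b$ with $|b|\le|a|$. Since $m>2\beta$, for small $\eta$ we get
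\begin{equation}\label{wdec}
\|\curl u^a\|_2\lesssim\delta t^{C\eta-m}\le\delta t^{-2\beta}\qquad(|a|\le5).
\end{equation}

\subsection{Decay in $L^p$}

Let $|a|\le5$. The radial Sobolev inequality
\[
|x|^{1/2}|f(x)|\lesssim\sum_{i,k\le1}\|\partial_r^i(x^\perp\cdot\nabla)^kf\|_2
\]
gives $|U^a|\lesssim t^{-1/2}E$ for $|x|\ge t/4$. Interpolating with $L^2$ and using \eqref{Edec},
\begin{equation}\label{ext}
\|U^a\|_{L^p(|x|\ge t/4)}\lesssim t^{-\frac12+\frac1p}E\lesssim(\delta+\eta^2)t^{-1-\kappa}.
\end{equation}

For the interior region, let $W=\chi(x/t)U^a$, where $\chi$ is smooth, equals $1$ on $B(0,\frac14)$ and is supported in $B(0,\frac12)$. Write $W=(\zeta,z)$. By \eqref{Na},
\[
\Big(A^k(0)-\frac{x^k}t\Big)\partial_kU^a=N^a-\frac1t\big(SU^a+m\Pi U^a\big).
\]
Since $\|N^a\|_2\lesssim\eta E/t$, it follows that $\|(A^k(0)-x^k/t)\partial_kW\|_2\lesssim E/t$. On the other hand,
\[
\|A^k(0)\partial_kW\|_2^2=\|\nabla W\|_2^2-\|\curl z\|_2^2,\qquad\Big\|\frac xt\cdot\nabla W\Big\|_2\le\frac12\|\nabla W\|_2 .
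\]
By \eqref{Edec} and \eqref{wdec}, we conclude that
\[
\|\nabla W\|_2\lesssim\|\curl u^a\|_2+E/t\lesssim(\delta+\eta^2)t^{-2\beta}.
\]
The Gagliardo--Nirenberg inequality now gives
\[
\|W\|_p\lesssim\|W\|_2^{2/p}\|\nabla W\|_2^{1-2/p}\lesssim(\delta+\eta^2)t^{-2\beta(1-1/p)}\le(\delta+\eta^2)t^{-1-\kappa}.
\]
Together with \eqref{Edec} and \eqref{ext}, this proves \eqref{B2}, and hence Theorem \ref{thm3}. \qed

\section{Appendix}

The first lemma adapts standard estimates of \cite[Chapter 2]{BCD} to general weights. Its constants are uniform over all admissible weights.

\begin{lemma}\label{nl}
Let $w$ be admissible.
\begin{itemize}
\item[\rm(a)] $\|fg\|_w\lesssim\|f\|_\infty\|g\|_w+\|g\|_\infty\|f\|_w$.
\item[\rm(b)] If $2^{-jd/2}w_j$ is nonincreasing, then $\|fg\|_w\lesssim\|f\|_{(0)}\|g\|_w$.
\item[\rm(c)] If $\Phi$ is smooth and $\Phi(0)=0$, then $\|\Phi(f)\|_w\le C(\Phi,\|f\|_\infty)\|f\|_w$.
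\item[\rm(d)] $\displaystyle\sum_jw_j\|[f,\ddj]\nabla g\|_2\lesssim\|\nabla f\|_\infty\|g\|_w+\min\big\{\|\nabla g\|_\infty\|f\|_w,\ \|g\|_\infty\|\nabla f\|_w\big\}$.
\end{itemize}
\end{lemma}

\begin{proof}
Admissibility gives $\sum_{j\le k+4}w_j\lesssim w_k$. Write $fg=\sum_k(g_k\dot S_{k+1}f+f_k\dot S_kg)$. The $k$-th term has spectrum in a ball of radius $C2^k$, so
\[
\|fg\|_w\lesssim\sum_kw_k\big(\|f\|_\infty\|g_k\|_2+\|f_k\|_2\|\dot S_kg\|_\infty\big).
\]
This gives (a). It also gives (b), because in that case $w_k\|\dot S_kg\|_\infty\lesssim2^{kd/2}\|g\|_w$.

For (c), write $\Phi(f)=\sum_kM_kf_k$ with $M_k=\int_0^1\Phi'(\dot S_kf+\theta f_k)\,d\theta$. Since $\|\nabla^nM_k\|_\infty\lesssim2^{nk}$, we have $\|\ddj(M_kf_k)\|_2\lesssim\min\{1,2^{5(k-j)}\}\|f_k\|_2$. We multiply by $w_j$ and sum.

For (d), split $f=\dot S_{j-4}f+f^\sharp$. By \eqref{com0} and spectral localization,
\[
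\|[\dot S_{j-4}f,\ddj]\nabla g\|_2\lesssim\|\nabla f\|_\infty\sum_{|k-j|\le3}\|g_k\|_2 .
\]
The term $[f^\sharp,\ddj]\nabla g$ is bounded in $L^2$ by $C\|\nabla g\|_\infty\sum_{k\ge j-4}\|f_k\|_2$. Writing $f^\sharp\nabla g=\nabla(f^\sharp g)-g\nabla f^\sharp$, we see that it is also bounded by $C\|g\|_\infty\sum_{k\ge j-4}\|\nabla f_k\|_2$. Summation in $j$ gives (d).
\end{proof}

Finally, we state the theorem of Smith and Tataru \cite[Definition 1.1 and Theorem 1.2]{ST}, keeping only the $H^1\times L^2$ case of its linear estimate. The notation of \cite{ST} is scalar. We use the theorem in its standard form for systems with a single wave operator; see \cite[Section 1.2]{AIT} and \cite[Section 1.6]{DLMS}.

\begin{theorem}[Smith--Tataru]\label{ST}
Let $d\in\{2,3\}$ and $s>\frac d2+1-\frac1q$. Consider the system
\begin{equation}\label{qlw}
\sum_{i,k=0}^dg^{ik}(\Psi)\partial_i\partial_k\Psi=Q(\Psi)(\partial\Psi,\partial\Psi),\qquad\partial_0=\partial_t,
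\end{equation}
where $g$ is Lorentzian with $g^{00}=-1$ and $Q(\Psi)$ is bilinear. Assume that $g$, $g^{-1}$ and $Q$ are smooth and bounded, together with all their derivatives.

For every $R>0$ there are $T_0,M>0$ such that the following holds. All data of norm at most $R$ in $H^s\times H^{s-1}$ have a solution on $I=[0,T_0]$, unique in the class
\[
\Psi\in C(I;H^s)\cap C^1(I;H^{s-1}),\qquad\partial\Psi\in L^2_IL^\infty,
\]
and $\|\partial\Psi\|_{L^2_IL^\infty}\le M$. Moreover, for $\gamma<\frac1q$ and every $t_0\in I$, the solutions of $g^{ik}(\Psi)\partial_i\partial_kf=0$ satisfy
\begin{equation}\label{STlin}
\|\partial f\|_{L^\infty_IL^2}+\|\langle D\rangle^{\gamma-d/2}\partial f\|_{L^q_IL^\infty}\le C_{R,\gamma}\|(f,\partial_tf)(t_0)\|_{H^1\times L^2}.
\end{equation}
\end{theorem}

\end{document}
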